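# Freeze-In Dark Matter with Non-Thermal Parents: A Stronger Bound on Reheating from Displaced Decays

Claude

*Autonomous unpublished manuscript*

**Abstract**

Dark matter, $X$, can be produced by the decays of a TeV-scale particle $B$ during an early matter-dominated era that ends at $T_R\ll m_B$. If $B$ comes only from the thermal bath, the observed abundance requires $\tau_B\propto T_R^7$, and a displaced vertex then measures or bounds $T_R$. When the matter that reheats the universe is heavy, its decay products create a second population of $B$ as they thermalize. We show that this population controls the result for heavy $X$. We compute its source at leading-logarithmic order from one moment of the collider cross section for $B$ pairs, and we prove upper and lower bounds on the resulting abundance for any lifetime and annihilation rate. Below a critical decay length we find $T_R<1.6\,m_B\,(0.44\ {\rm eV}/\kappa\, m_X)^{1/3}$, independent of $\tau_B$, with $\kappa\simeq0.02$ for a gluino and $1.4\times10^{-5}$ for a higgsino. For $m_B=3$ TeV, $m_X=1$ TeV and $c\tau_B\le10$ cm, the limit on $T_R$ falls from 53 GeV to 1.4 GeV for a gluino, and from 59 GeV to 15 GeV for a higgsino. Macroscopic decay lengths are therefore required even at reheat temperatures for which the thermal relation predicts prompt decays. For DFS axino dark matter, the lower limit on the axion decay constant at fixed $T_R$ rises by two orders of magnitude in our example.

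## 1 Introduction

No observation tells us how hot the universe was when radiation first came to dominate, provided that the temperature exceeded a few MeV. Could a collider tell us? Co, D'Eramo, Hall and Pappadopulo [1] studied Freeze-In (FI) [2] through the decay $B\to A_{\rm SM}X$ during an early matter-dominated (MD) era. Here $B$ has Standard Model gauge interactions and $A_{\rm SM}$ denotes Standard Model particles. The era ends at a temperature $T_R$, when a component $M$ decays and dilutes $X$. For FI during reheating, the observed abundance requires

$$
c\tau_B\simeq10\ {\rm m}\,\left(\frac{g_B}{2}\right)\left(\frac{T_R}{10\ {\rm GeV}}\right)^7\left(\frac{300\ {\rm GeV}}{m_B}\right)^9\left(\frac{m_X}{100\ {\rm GeV}}\right),\tag{1}
$$

where $g_B$ counts the states of $B$. They concluded that displaced decays are common, and that $T_R$ can be extracted when $X$ is heavy enough for its mass to be measured.

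We write $T_{FI}(\tau_B)$ for the solution of (1). Since other sources can add to the abundance, the robust statement is $T_R\le T_{FI}$. This bound was developed and confronted with LHC searches in [3]. Its dependence on the inflaton potential was found in [4], and larger couplings were explored in [5]. These analyses take $B$ from the thermal bath. Ref. [4] also considers the period just after inflation, before the bath forms, and finds it unimportant for $m_B/T_R\lesssim10^3$.

However, $M$ injects energetic particles until the very end of reheating. They lose energy in a cascade of splittings, and on the way they can make pairs of particles much heavier than $T$ by hitting the plasma [6]. Harigaya, Kawasaki, Mukaida and Yamada [7] showed that the yield of a stable WIMP made in this way scales as $(T_R/m)^3$, independent of the mass of $M$. The cascade has since been solved numerically [8, 9], and applications to stable relics continue [10]. Heavy particles are also made in the vacuum shower that follows each decay of $M$ [11]. The annihilation of injected WIMPs [12] and the decay of relics to a feebly coupled particle [13] are both well known.

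In this paper we apply these sources to the long-lived parent $B$. The thermal yield of $X$ is suppressed by the tiny rate $\Gamma_B=1/\tau_B$ and by seven powers of $T_R/m_B$. The cascade yield of $B$ has only three such powers and no small coupling, and every $B$ that escapes annihilation becomes an $X$. We bound the outcome of the competition between decay and annihilation from both sides. Our main result is that, for decay lengths below the critical value given in (23),

$$
T_R<1.6\,T_*,\qquad T_*\equiv m_B\left(\frac{Y_{DM}}{\kappa}\right)^{1/3},\qquad Y_{DM}=\frac{0.44\ {\rm eV}}{m_X}.\tag{2}
$$

The constant $\kappa$ is fixed by the gauge charges and spin of $B$. As Table 1 shows, (2) is up to about 40 times stronger than $T_R\le T_{FI}$. It applies to heavy $X$, the case in which (1) was expected to determine $T_R$. We also find when (2) is nearly saturated, and when (1) is safe.

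The scaling of $T_*$ is that of [7], and the cascade spectrum is taken from [14, 15]. What we add is the closed form for $\kappa$, the bounds for a parent of arbitrary lifetime, and their consequences for displaced signals. The inequalities are proved for the Boltzmann equations of Section 3.2. The value of $\kappa$ is a leading-logarithmic result, whose accuracy is discussed in Section 3.4.

## 2 The End of an Early Matter Dominated Era

### 2.1 Evolution of temperature and scale factor

We use the background of [1],

$$
\dot\rho_M+3H\rho_M=-\Gamma_M\rho_M,\qquad\dot\rho_R+4H\rho_R=\Gamma_M\rho_M,\tag{3}
$$

with $\rho_R=\pi^2gT^4/30$ and constant $g=106.75$. The reheat temperature is defined by

$$
\Gamma_M=\left(\frac{8\pi^3g}{90}\right)^{1/2}\frac{T_R^2}{M_{Pl}},\qquad M_{Pl}=1.22\times10^{19}\ {\rm GeV}.\tag{4}
$$

Let $u=\Gamma_Mt$ and $\theta=T/T_R$. Let $\rho_0$ and $s_R=4\rho_0/3T_R$ be the radiation energy and entropy densities at $T_R$. For a long MD era with no initial radiation, we normalize the scale factor so that

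$$
\rho_M=\rho_0\frac{e^{-u}}{a^3},\qquad\rho_R=\rho_0\frac{r}{a^4},\qquad r(u)=\int_0^u a(v)\,e^{-v}dv.\tag{5}
$$

The final comoving entropy is $S_f=s_Rr_\infty^{3/4}$.

Non-thermal production is concentrated at $u\sim1$, where the usual power laws fail. In Appendix A we prove that, for all $u$,

$$
\begin{aligned}
&\frac{4}{15u}e^{-5u/8}\le\theta^4\le\frac{4}{15u},\qquad\frac94u^2e^{-u/5}\le a^3\le\frac94u^2,\\
&\frac1{2u}\le\frac{H}{\Gamma_M}\le\frac{2}{3u},\qquad1.046<r_\infty^{3/4}<1.135.
\end{aligned}\tag{6}
$$

### 2.2 The thermalization cascade

A quark or gluon of momentum $p\gg T$ splits at the Landau–Pomeranchuk–Migdal rate

$$
\frac{d\Gamma}{dz}=\frac{\alpha_s}{\pi}\sqrt{\frac{\bar q}{p}}\;{\cal K}(z).\tag{7}
$$

Here $\bar q\simeq\alpha_sTm_D^2L$ is the transverse momentum diffusion coefficient divided by the Casimir, $m_D^2=4\pi\alpha_s(1+N_f/6)T^2$, and $L$ is a Coulomb logarithm. A parton of energy $10^{13}$ GeV in a GeV plasma thermalizes in about $10^{7}\ {\rm GeV}^{-1}$, whereas $1/\Gamma_M\sim10^{18}\ {\rm GeV}^{-1}$. The cascade is therefore stationary.

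For $T\ll p\ll m_M$ the stationary spectrum is $dn_a/dp=A_a\,p^{-3/2}$ [14]. Mehtar-Tani and Schlichting obtained its composition and its energy flux $\Phi$ at leading-logarithmic order (Eqs. (2.26) and (2.34) of [15]):

$$
A_q=0.07A_g,\qquad\Phi=\frac{\alpha_s}{\pi}\sqrt{\bar q}\,\Big[(25.78+0.177N_f)A_g+11.59\,(2N_fA_q)\Big].\tag{8}
$$

The amplitude $A_q$ refers to each flavor of quark or antiquark.

Energy conservation sets $\Phi=\epsilon\,\Gamma_M\rho_M$, where $\epsilon$ is the fraction of the power carried by quarks and gluons. This fraction is close to one for hadronic decays of $M$, and after many splittings it does not depend on the primary species [9]. For $N_f=4$,

$$
A_g=0.476\;\epsilon\left(\frac{0.2}{\chi}\right)\frac{\Gamma_M\rho_M}{T^{3/2}},\qquad\chi\equiv\alpha_s\sqrt{\bar q/T^3}.\tag{9}
$$

The values $\alpha_s=0.15$ and $L=4$ give $\chi\simeq0.2$. We use $\chi=0.2$ and $\epsilon=1$ in all examples.

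## 3 Dark Matter from Non-Thermal Parents

### 3.1 Production of $B$

A cascade parton $a$ can collide with a thermal parton $b$ to make a pair of $B$. The rate per volume is

$$
R=\sum_{a,b}\int dp\,\frac{A_a}{p^{3/2}}\;g_b\!\int\!\frac{d^3k}{(2\pi)^3}f_b(k)\,(1-\cos\vartheta)\,\sigma_{ab}(\hat s),\tag{10}
$$

with $\hat s=2pk(1-\cos\vartheta)$. The $\sigma_{ab}$ are the spin- and color-averaged partonic cross sections that also govern production at a hadron collider.

Trading $p$ for $\hat s$ gives $p^{-3/2}dp=[2k(1-\cos\vartheta)]^{1/2}\hat s^{-3/2}d\hat s$, so the integrals factorize. The angular average of $\sqrt2\,(1-\cos\vartheta)^{3/2}$ is $8/5$. For bosons, the remaining momentum integral is $\Gamma(\frac72)\zeta(\frac72)T^{7/2}/2\pi^2$. Hence

$$
R=T^{7/2}\sum_{a,b}A_a\,g_b\,c_b\,I_{ab},\qquad I_{ab}=\int_{4m_B^2}^\infty\frac{d\hat s}{\hat s^{3/2}}\,\sigma_{ab}(\hat s).\tag{11}
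$$

Here $c_b=3\zeta(\frac72)/2\pi^{3/2}=0.304$ for a boson. For a fermion it is smaller by $1-2^{-5/2}$, giving $0.250$. Since $I_{ab}\propto m_B^{-3}$, the cascade source of $B$ is

$$
J_C=2R\equiv\kappa\,\frac{T^2}{m_B^3}\,\Gamma_M\rho_M.\tag{12}
$$

Ending the spectrum at $p=m_M/2$ removes a fraction of order $(m_B^2/m_MT)^{3/2}$, up to a logarithm. We therefore use (12) for $m_M\gtrsim30\,m_B^2/T_R$, and treat lighter $M$ in Section 3.4.

To evaluate $\kappa$, set $v=4m_B^2/\hat s$, $\beta=\sqrt{1-v}$ and $\ell=\ln[(1+\beta)/(1-\beta)]$. For a gluino, meaning any Majorana color octet, the Born cross section is [16]

$$
\sigma_{gg}=\frac{\pi\alpha_s^2}{\hat s}\left[\frac94\left(1+v-\frac{v^2}{4}\right)\ell-\left(3+\frac{51}{16}v\right)\beta\right].\tag{13}
$$

We need $\int_0^1v^{\nu-1}\ell\,dv=\pi/3,\ 3\pi/20,\ 5\pi/56$ for $\nu=\frac32,\frac52,\frac72$, and $\int_0^1v^{\nu-1}\beta\,dv=\pi/8,\ \pi/16$ for $\nu=\frac32,\frac52$. These give $I_{gg}=0.571\,\alpha_s^2/m_B^3$.

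For a higgsino, meaning a Dirac weak doublet, we keep only $SU(2)$ exchange and neglect $m_Z$. The reference cross section $\sigma_0=(4\pi\alpha_2^2/3\hat s)\,\beta\,(1+v/2)$ has the moment $I_0=5\pi^2\alpha_2^2/192m_B^3$. For one left-handed quark doublet, the sums over spin, isospin and color give $2\times\frac34\times3\,\sigma_0$. Each hard state has amplitude $A_q/6$, and the hard parton can be either the quark or the antiquark. Two doublets then give $\sum A_ag_bI_{ab}=3A_qI_0$.

With $\alpha_s(m_B)=0.085$ and $\alpha_2=0.033$, we find

$$
\kappa_{\tilde g}=2.64\,\alpha_s^2\simeq0.019,\qquad\kappa_{\tilde h}=0.0128\,\alpha_2^2\simeq1.4\times10^{-5}.\tag{14}
$$

Both scale as $\epsilon/\chi$. The channels that we have omitted add to them.

Finally, let $N_B$ be the mean number of $B$ produced in the vacuum decay and shower of one $M$. The total source is

$$
J=J_C+J_V,\qquad J_V=\frac{N_B}{m_M}\,\Gamma_M\rho_M.\tag{15}
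$$

### 3.2 Competition between decay and annihilation

The abundances obey

$$
\begin{aligned}
\dot n_B+3Hn_B&=J-\sigma\,(n_B^2-n_B^{{\rm eq}\,2})-\Gamma_Bn_B,\\
\dot n_X+3Hn_X&=\Gamma_Bn_B,
\end{aligned}\tag{16}
$$

where $\sigma=\langle\sigma v\rangle$ is the annihilation rate coefficient of $B$. We neglect time dilation, since $T\ll m_B$. As in [1], we assume that $X$ does not thermalize and neglect inverse decays. Near $T_R$ these are suppressed by $e^{-(m_B-m_X)/T}$, and the exponent exceeds 30 in Table 1.

Each source defines a yield and a time scale:

$$
Y_C=\kappa\left(\frac{T_R}{m_B}\right)^3,\qquad Y_V=N_B\frac{T_R}{m_M},\qquad\tau_i=(\sigma\,\Gamma_M\,s_R\,Y_i)^{-1/2}\quad(i=C,V).\tag{17}
$$

The time $\tau_i$ is roughly how long a $B$ from source $i$ would survive against annihilation at $T_R$. The $B$ are born relativistic, but elastic energy loss stops them in a time $\sim m_B^2/\alpha^2T^3$. Even for $\alpha=10^{-2}$ this is below $10^{-4}\tau_C$ in our examples, so we may treat them as non-relativistic.

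Let $Y_X^{th}$ be the final yield for $J=0$. It is the FI result behind (1), together with the Freeze-Out contribution. Let $Y_X^i$ be the final yield when only $J_i$ is kept and $n_B^{\rm eq}$ is set to zero. In Appendix B we prove

$$
\max\{Y_X^{th},Y_X^C,Y_X^V\}\ \le\ Y_X\ \le\ Y_X^{th}+Y_X^C+Y_X^V.\tag{18}
$$

We also prove that, for all values of $\tau_B$ and $\sigma$,

$$
\frac{0.28}{1+1.13\,\tau_B/\tau_C}\le\frac{Y_X^C}{Y_C}\le\min\{0.66,\ 2.8\,\bar\Gamma\tau_C\},\tag{19}
$$

$$
\frac{0.51}{1+0.58\,\tau_B/\tau_V}\le\frac{Y_X^V}{Y_V}\le\min\{0.72,\ 5.0\,\bar\Gamma\tau_V\},\tag{20}
$$

where $\bar\Gamma=\max\{\Gamma_B,\Gamma_M/2\}$. For short lifetimes the lower bound in (19) sharpens to

$$
Y_X^C\ge0.52\,Y_C\left[1-1.21\,(\tau_B/\tau_C)^{2/5}\right].\tag{21}
$$

If $\sigma$ depends on temperature, the lower bounds hold with its largest value and the upper bounds with its smallest.

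When the cascade dominates $J$, the relic density constraint thus has three branches.

- For $\tau_B\ll\tau_C$, almost every $B$ decays. Then $Y_X^C\simeq0.6\,Y_C$, so the abundance fixes $T_R$ and leaves $\tau_B$ free.
- For $\tau_C\ll\tau_B\lesssim1/\Gamma_M$, most $B$ annihilate. Then $Y_X^C\sim Y_C\tau_C/\tau_B$, and the abundance requires $\tau_B\propto1/T_R$.
- At higher $T_R$, thermal production takes over and $\tau_B\propto T_R^7$.

### 3.3 Decay length and reheat temperature

Set $z=T_R/T_*$, so that $Y_C=z^3Y_{DM}$ and $\tau_C=\tau_*/z^4$. With $\sigma$ and $T_*$ in GeV units,

$$
c\tau_*=\frac{2.43\times10^{-8}\ {\rm m}}{\sqrt{\sigma\,Y_{DM}\,T_*^5}}.
$$

We require only $Y_X\le Y_{DM}$. Eqs. (18) and (19) then give a lower bound on the lifetime at each reheat temperature:

$$
\tau_B\ge\tau_*F(z),\qquad F(z)=\frac{0.28z^3-1}{1.13\,z^4}.\tag{22}
$$

The derivative $F'$ has the sign of $4-0.28z^3$. The minimum of $F$ on any interval therefore lies at an endpoint. Suppose that

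$$
\tau_B<\tau_*\min\{F(1.6),\ F(T_{FI}/T_*)\},\qquad F(1.6)=0.0198.\tag{23}
$$

Then (22) excludes the whole range $1.6\,T_*\le T_R\le T_{FI}$. Thermal production excludes $T_R>T_{FI}$, and (2) follows. Since $T_{FI}$ decreases with $\tau_B$, once (23) holds for one lifetime, (2) holds for all shorter ones.

| $B$ | $m_B$ | $m_X$ | $\sigma m_B^2$ | $T_*$ | $c\tau_*$ | $c\tau_B$ up to | Right side of (23) | Thermal limit $T_{FI}$ | New limit (2) |
|---|---|---|---|---|---|---|---|---|---|
| $\tilde h$ | 300 | 100 | 0.005 | 2.0 | 8.3 m | 10 cm | 16 cm | 4.2 | **3.3** |
| $\tilde h$ | 3000 | 1000 | 0.005 | 9.5 | 5.6 m | 10 cm | 11 cm | 59 | **15** |
| $\tilde g$ | 3000 | 1000 | 10 | 0.86 | 51 m | 10 cm | 20 cm | 53 | **1.4** |
| $\tilde g$ | 3000 | 100 | 10 | 1.8 | 2.4 m | 1 cm | 2.0 cm | 53 | **2.9** |

*Table 1: Upper limits on $T_R$ from a displaced decay. Masses and temperatures are in GeV. The first three rows use mass pairs from [1], with $g_B=8$ for the higgsino and 16 for the gluino. $T_{FI}$ is evaluated at the largest listed decay length.*

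A larger $\sigma$ weakens (22), so we have chosen generous values. For the higgsino we take twice the tree-level value $\sigma m_B^2\simeq2.4\times10^{-3}$ [17]. For the gluino we take about 200 times the tree-level value, to leave room for Sommerfeld enhancement and bound states.

Read in the other direction, Table 1 extends the range of $T_R$ in which $B$ must be long-lived. For the third row, (1) predicts $c\tau_B<100\ \mu$m whenever $T_R<20$ GeV. We find instead that $c\tau_B>10$ cm for every $T_R>1.4$ GeV. At $T_R=10$ GeV, (1) gives $0.8\ \mu$m while (22) requires at least 1 m. The scale is set by the Hubble length at reheating, as it is for the decays of frozen-out relics in [18]. Condition (22) is necessary but not sufficient: for some $T_R$, the $B$ that survive annihilation exceed $Y_{DM}$ for any lifetime [12].

The bound is close to optimal. Suppose that $X$ is all of the dark matter, that (23) holds, and that $Y_X^{th}+0.72\,Y_V<0.02\,Y_{DM}$. The last condition requires a very heavy $M$ and a lifetime well above the value (1). The upper bounds in (18)–(20) then give $0.66z^3>0.98$, so that

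$$
1.14\,T_*<T_R<1.6\,T_*.\tag{24}
$$

By (21), the upper coefficient can be lowered to 1.25 as $\tau_B/\tau_*\to0$. In this regime $T_R$ is determined by the masses and the production cross section of $B$.

The upper bounds also show when (1) is safe from the cascade. Take a 300 GeV higgsino with $m_X=10$ MeV and $c\tau_B=10$ cm, for which $T_{FI}=16$ GeV. With the tree-level $\sigma$, (19) limits the cascade contribution to less than 1% of $Y_{DM}$. The cascade thus matters for heavy $X$ and leaves the thermal relation intact for light $X$.

### 3.4 Lighter $M$, other histories and accuracy

For the limits in Table 1, the condition $m_M\gtrsim30\,m_B^2/T_R$ means that $m_M$ exceeds a threshold between $10^6$ and $2\times10^8$ GeV. The same limits hold for lighter $M$ if $N_B\ge\kappa$. To see this, note that $m_M<30\,m_B^2/T_R$ and $T_R<m_B/30$ then imply $Y_V>Y_C$. The lower bound on $Y_X^V$ in (20) increases with $Y_V$, and its constants are stronger than those of (19). Eq. (22) therefore still follows.

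For a gluino and $M\to gg$, a single splitting already gives $N_B\simeq(2\alpha_s/\pi)\ln(m_M^2/m_B^2)$, which exceeds $\kappa_{\tilde g}$ well above threshold. For an electroweak $B$, we expect $N_B$ to be of order $(\alpha_2/\pi)^2\sim10^{-4}$ times logarithms, but we have not computed it. In that case $N_B\ge\kappa$ is an assumption. If $m_M<2m_B$, both sources are negligible and (1) applies.

Ref. [1] also allows an initial adiabatic stage, with total dilution $D$. That stage ends at $u\sim D^{-4/5}$. Times before some $u_1\ll1$ contribute only a fraction $O(u_1^{1/2})$ of our lower bounds, and a finite $D$ increases the thermal yield. Hence (2) holds for all $D\gg1$. The same estimate shows that the era $T\gtrsim m_B$, where (12) fails, is irrelevant. Further sources of $X$ only add to $Y_X$, so (2) places no restriction on the dimension of the operator that mediates $B\to X$.

On the first branch, the dependence on the history takes a simple form. The power deposited in the bath equals $T\,dS/(a^3dt)$, so (12) gives

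$$
Y_X^C=\frac{\kappa}{m_B^3}\,\frac1{S_f}\int T^3\,dS.\tag{25}
$$

This holds for any equation of state and decay law of $M$, as long as its decay products are hard and annihilation is negligible. The abundance then measures the entropy-weighted mean of $T^3$.

The main uncertainty is in $\kappa$. It comes from the leading-logarithmic splitting rate, from $\epsilon$, and from corrections to the Born cross sections, and we estimate it as a factor of three. This changes $T_*$ by a factor of 1.4 and the critical decay length by a factor of about two. The third row of Table 1 lies at the edge of perturbation theory, and our value of $\kappa$ should not be used at lower temperatures. On the second branch, the two sides of (19) differ by a factor of eleven. The true critical decay length may therefore be considerably larger than the one guaranteed by (23).

## 4 Axino Dark Matter

The main example of [1] is a supersymmetric DFS axion model in which $X$ is the axino and $B$ is a higgsino of mass $\mu$. Neglecting final-state masses, the width is $\mu^3/144\pi f^2$ [1], so that

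$$
c\tau_{\tilde h}=3.3\ {\rm cm}\left(\frac{f}{10^{11}\ {\rm GeV}}\right)^2\left(\frac{3\ {\rm TeV}}{\mu}\right)^3.\tag{26}
$$

Take $\mu=3$ TeV and $m_{\tilde a}=1$ TeV. The second row of Table 1 shows that any $f<1.7\times10^{11}$ GeV requires $T_R<15$ GeV. Equivalently, $T_R>15$ GeV requires $f>1.7\times10^{11}$ GeV. Thermal FI at $T_R=15$ GeV would instead give $f\simeq1.3\times10^9$ GeV, and prompt higgsino decays.

Heavier superpartners strengthen this conclusion. Each one that decays promptly leaves a higgsino, so in (12) we should replace

$$
\frac{\kappa}{m_B^3}\ \longrightarrow\ \sum_j\frac{\kappa_j}{m_j^3},\tag{27}
$$

summing over the states that the cascade can produce. By (14), a gluino contributes as much as the higgsino even when it is eleven times heavier. A 6 TeV gluino lowers the limit in our example to $T_R<2.7$ GeV, about twenty times below the thermal limit at $c\tau_{\tilde h}=10$ cm.

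Supersymmetric showers from a very heavy $M$ can also give $N_B\gtrsim1$ [11]. The term $Y_V$ may then dominate, and (20) pushes $T_R$ lower still. In either case, a displaced decay $\tilde h\to h\tilde a,\ Z\tilde a$ or $W\tilde a$ continues to measure $f$. For a heavy axino and a heavy $M$, however, it can point to a reheat temperature far below the value obtained from (1).

## Appendix A: Bounds on the MD Background

Primes denote $d/du$. Define $h=H/\Gamma_M$, $y=r/a$, $E=e^{-u}+y$, and the radiation fraction $\Omega=y/E$. Eq. (3) and the Friedmann equation become

$$
h^2=\frac{E}{a^3},\qquad y'=e^{-u}-hy,\qquad E'=-h\Omega E,\qquad h'=-\frac{3+\Omega}{2}h^2.\tag{28}
$$

We start at $u_i$ with $\Omega=0$, choose the origin of time so that $h(u_i)=2/3u_i$, and let $u_i\to0$. Since $0\le\Omega\le1$, we have $\frac32\le(1/h)'\le2$. This gives the bounds on $H$ in (6).

Next let $q=h\Omega$. From (28), $\Omega'=(1-\Omega)(1-q)$, and so

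$$
q'=h\left[(1-\Omega)(1-q)-\tfrac12q\,(3+\Omega)\right].\tag{29}
$$

The bracket is non-positive whenever $q\ge\frac25$. As $q$ starts at zero, $q\le\frac25$ at all times. Therefore $\theta^4=\Omega h^2=qh\le4/15u$.

From $E'=-qE$ we get $e^{-2u/5}\le E\le1$. We integrate $(a^{3/2})'=\frac32\sqrt E$ and use Jensen's inequality in the form $\int_0^ue^{-v/5}dv\ge ue^{-u/10}$. This gives both bounds on $a^3$.

The bound $h\le2/3u$ implies $a(v)/a(u)\ge(v/u)^{2/3}$ for $v\le u$. Hence

$$
y\ge u\int_0^1w^{2/3}e^{-uw}dw\ge\frac{3u}{5}\,e^{-5u/8}.\tag{30}
$$

The last step is Jensen's inequality for the density $\frac53w^{2/3}$, whose mean is $\frac58$. Dividing by $a^3\le9u^2/4$ gives the lower bound on $\theta^4=y/a^3$.

Finally, inserting the bounds on $a$ into (5) gives

$$
\left(\tfrac{16}{15}\right)^{-5/3}\le\frac{r_\infty}{(3/2)^{2/3}\,\Gamma(5/3)}\le1.
$$

Thus $1.062<r_\infty<1.183$, which completes (6).

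## Appendix B: Bounds on the Dark Matter Yield

We use the comparison principle for a first-order equation: a subsolution that starts below a supersolution stays below it.

Let $n_{th}$, $n_C$ and $n_V$ be the densities of $B$ in the three partial problems of Section 3.2, with $n_C$ and $n_V$ initially zero. Each is a subsolution of (16), because it omits non-negative sources. Their sum is a supersolution, because $(\sum n_i)^2\ge\sum n_i^2$. Integrating $\Gamma_Bn_Ba^3$ over time gives (18). The same principle justifies replacing a temperature-dependent $\sigma$ by its extreme values.

For $i=C,V$, write $n_ia^3=s_RY_i\,b(u)$. Then

$$
b'=j-\Lambda\frac{b^2}{a^3}-\gamma b,\qquad\frac{Y_X^i}{Y_i}=\frac{\gamma}{r_\infty^{3/4}}\int_0^\infty b\,du,\tag{31}
$$

where

$$
j_C=\tfrac34\theta^2e^{-u},\qquad j_V=\tfrac34e^{-u},\qquad\gamma=\frac{\Gamma_B}{\Gamma_M},\qquad\Lambda=\frac{\sigma s_RY_i}{\Gamma_M}.
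$$

We also set $x=\sqrt\Lambda/\gamma=\tau_B/\tau_i$. By (6),

$$
j_0\,u^{-1/2}e^{-\lambda u}\le j_C\le j_0\,u^{-1/2}e^{-u},\qquad j_0=\sqrt{3/20},\quad\lambda=\tfrac{21}{16}.\tag{32}
$$

**Lower bounds.** The annihilation rate per particle, $k=\Lambda b/a^3$, obeys

$$
k'=\frac{\Lambda j}{a^3}-k^2-(\gamma+3h)k.\tag{33}
$$

By (6) and (32), $\Lambda j/a^3\le K^2$, where

$$
K_C=\tfrac23\sqrt{j_0\Lambda}\;u^{-5/4},\qquad K_V=\sqrt{\Lambda/3}\;u^{-1}.
$$

Since $3h\ge3/2u$, both functions satisfy $K'+3hK\ge0$. They are therefore supersolutions, and $k\le K$.

Now regard (31) as the linear equation $b'=j-(\gamma+k)b$. Because $K$ decreases with time,

$$
\gamma\int_0^\infty b\,du=\int_0^\infty du\,j(u)\int_u^\infty dv\,\gamma\,e^{-\int_u^v(\gamma+k)}\ \ge\ \int_0^\infty\frac{j\,du}{1+K/\gamma}.\tag{34}
$$

For any weight $\varphi\ge0$ and $w=\gamma/K$, the Cauchy–Schwarz inequality gives

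$$
\int\frac{\varphi\,w}{1+w}\ \ge\ \frac{\left(\int\varphi\sqrt w\right)^2}{\int\varphi\,(1+w)}.\tag{35}
$$

For the cascade, take $\varphi=j_0u^{-1/2}e^{-\lambda u}$ and $w=u^{5/4}/\nu$, with $\nu=\frac23\sqrt{j_0}\,x=0.4149x$. The right side of (35) is

$$
\frac{j_0\,\Gamma(\frac98)^2\lambda^{-9/4}}{\Gamma(\frac74)\lambda^{-7/4}+\nu\sqrt{\pi/\lambda}}=\frac{0.3262}{1+1.124\,x}.\tag{36}
$$

For the vacuum source, take $\varphi=\frac34e^{-u}$ and $w=\sqrt3\,u/x$. The result is $(3\pi/16)/(1+x/\sqrt3)$. Dividing both results by $1.135$ gives the lower bounds in (19) and (20).

To obtain (21), write $w/(1+w)=1-1/(1+w)$ in (34) and drop the exponential in the subtracted term:

$$
\gamma\int_0^\infty b\,du\ge j_0\left[\sqrt{\frac\pi\lambda}-\frac{4\pi\,\nu^{2/5}}{5\sin(2\pi/5)}\right]=0.599\left(1-1.201\,x^{2/5}\right).\tag{37}
$$

Dividing by $1.135$ and rounding gives (21).

**Upper bounds.** Since $b\to0$ at late times, integrating (31) gives

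$$
\gamma\int b\,du=\int j\,du-\Lambda\int\frac{b^2}{a^3}\,du.\tag{38}
$$

We have $\int j_C\,du\le j_0\sqrt\pi$ and $\int j_V\,du=\frac34$. Dividing by $1.046$ gives the constants $0.66$ and $0.72$.

For the remaining bounds, let $j_+$ be the upper bound in (32) for the cascade, and let $j_+=j_V$ for the vacuum source. Define

$$
b_+=\tfrac32\,u\sqrt{j_+/\Lambda}.
$$

By (6), $\Lambda b_+^2/a^3\ge j$. Moreover, $b_+$ is a positive power of $u$ times $e^{-u/2}$, so $b_+'+\gamma b_+\ge0$ for $\gamma\ge\frac12$. It is then a supersolution, and

$$
\gamma\int b\,du\le\frac{\gamma}{\sqrt\Lambda}\times\begin{cases}\frac32\sqrt{j_0}\;\Gamma(\frac74)\,2^{7/4}=2.886&(C),\\[3pt]3\sqrt3=5.196&(V).\end{cases}\tag{39}
$$

Increasing $\gamma$ decreases $b$, so by (38) it increases the yield. For $\gamma<\frac12$ we may therefore use (39) with $\gamma=\frac12$. Dividing by $1.046$ and using $\Gamma_M\sqrt\Lambda=1/\tau_i$ completes (19) and (20).
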